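# Ordinary functors as polynomial functors over the Frobenius ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chałupnik factored the derived forgetful functor from strict polynomial functors of degree $d$ to ordinary functors over $\mathbb F_q$, obtaining a full embedding on finite objects when $d\le q$. We construct a factorization that needs neither restriction, works over every $\mathbb F_q$-linear additive category, and gives an equivalence onto all bounded-below complexes with analytic cohomology. The intermediate category consists of polynomial functors over the twisted Laurent ring generated by Frobenius. We show that the dg algebra behind Chałupnik's affine model is never formal for $d>q$. We also remove the Tor-vanishing hypothesis from the comparison theorem of Djament and Touzé.

## 1. Introduction

Let $k=\mathbb F_q$ have characteristic $p$, and let $\mathcal V$ be the category of finite-dimensional $k$-spaces. Throughout, $\mathcal A$ is an essentially small $k$-linear additive category.

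Write $\mathcal F(\mathcal A)$ for the category of all functors from $\mathcal A$ to $k$-spaces. Its subcategory $\mathcal F_{an}(\mathcal A)$ consists of the *analytic* functors, the unions of subfunctors that are polynomial in the sense of Eilenberg and Mac Lane. Write $\mathcal P_d(\mathcal A)$ for the strict polynomial functors of degree $d$, that is, the linear functors on the category $\Gamma^d\mathcal A$ with morphism spaces $\Gamma^d\mathcal A(x,y)$. Values may be infinite-dimensional. We omit $\mathcal A$ when $\mathcal A=\mathcal V$, and denote forgetful functors to $\mathcal F(\mathcal A)$ by $f$.

### Previous results

Franjou, Friedlander, Scorichenko and Suslin [FFSS, Theorem 3.10] proved that, for finite-dimensional $F,G\in\mathcal P_d$ and $d\le q$,
$$\operatorname{colim}_i\operatorname{Ext}^*_{\mathcal P}(F^{(i)},G^{(i)})\cong\operatorname{Ext}^*_{\mathcal F}(fF,fG).$$
See also Kuhn [K2].

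Chałupnik [C1] factored $D\mathcal P_d\to D\mathcal F$ through the derived category of $\infty$-affine functors, and also through a category of spectra. His main theorems [C1, Theorems 3.7 and 5.2] say that, **if $d\le q$**, the second functor is fully faithful **on the thick subcategory generated by the finite-dimensional objects of $\mathcal P_d$**. The affine model rests on his Theorem 3.4, which states that
$$E_d=R\operatorname{End}_{\mathcal F}\big(\Gamma^d\operatorname{Hom}(k^d,-)\big)$$
is formal for $d\le q$. He notes that he does not obtain a recollement. In Remark 5.3 he proposes reconstructing $D\mathcal F$ from categories of algebro-geometric origin.

The strongest later comparison results I know are those of Djament and Touzé, which concern Ext and Tor groups. They removed the condition $d\le q$ from [FFSS] by modifying the comparison map [DT1, §3]. Over an $\mathbb F_p$-linear category they computed $\operatorname{Tor}(F\circ\pi,G\circ\rho)$, for $\pi,\rho$ additive and $F,G$ strict polynomial, in two cases:

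- under a vanishing hypothesis on the higher additive Tor groups of $\pi$ and $\rho$ [DT1];
- when $F$ and $G$ are summands of tensor powers [DT2].

The introduction of [DT1] asks whether there is a formula without either assumption. In another direction, Janowicz [J] treats functors on spaces of bounded dimension over sufficiently large fields.

### New results

For a perfect commutative $k$-algebra $R$, let $R\{\tau^{\pm1}\}$ be the twisted Laurent ring with $\tau r=r^q\tau$.

**Definition.** A *perfect functor* $G$ on $\mathcal A$ consists of $k$-spaces $G(x)$ and, for every perfect $R$, maps of sets
$$G_R:R\otimes\mathcal A(x,y)\to\operatorname{Hom}_R(R\otimes G(x),R\otimes G(y))$$
that preserve identities and composition and are natural in $R$. A *$\tau$-functor* is defined in the same way, with $R\{\tau^{\pm1}\}\otimes\mathcal A(x,y)$ on the left. Morphisms are families of $k$-linear maps that are natural over every $R$. We denote these categories by $\mathcal G(\mathcal A)$ and $\mathcal G^\tau(\mathcal A)$.

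The category $\mathcal G(\mathcal A)$ contains every $\mathcal P_d(\mathcal A)$, and the Frobenius twist is invertible on it. Taking $R=k$ defines $f:\mathcal G(\mathcal A)\to\mathcal F(\mathcal A)$.

Restriction $u:\mathcal G^\tau(\mathcal A)\to\mathcal G(\mathcal A)$ has an exact left adjoint $z$. The monad $T=uz$ is
$$TG(x)=G\Big(\bigoplus_{n\in\mathbb Z}x^{[n]}\Big),$$
where $[n]$ denotes twisting by the $q^n$-th power. Setting $\tau=1$ defines a functor $c:\mathcal G^\tau(\mathcal A)\to\mathcal F(\mathcal A)$. These constructions are given in §3.

**Theorem A.** *For every $q$ and every $\mathcal A$:*

1. *$cz\cong f$, and $c$ is a symmetric monoidal equivalence $\mathcal G^\tau(\mathcal A)\simeq\mathcal F_{an}(\mathcal A)$.*
2. *The functor $c:D^+\mathcal G^\tau(\mathcal A)\to D^+\mathcal F(\mathcal A)$ is fully faithful. Its essential image consists of all complexes with analytic cohomology.*
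3. *For $X,Y\in D^+\mathcal G(\mathcal A)$ there is a natural isomorphism*
$$\operatorname{Hom}_{D\mathcal F(\mathcal A)}(fX,fY)\cong\operatorname{Hom}_{D\mathcal G(\mathcal A)}(X,TY).$$
*Moreover, $f$ is split injective on morphism spaces of $D^+\mathcal G(\mathcal A)$.*

Thus, for every $d$, the forgetful functor factors as
$$D^+\mathcal P_d(\mathcal A)\xrightarrow{z}D^+\mathcal G^\tau(\mathcal A)\xrightarrow{c}D^+\mathcal F(\mathcal A),$$
and the second functor is fully faithful on its whole domain.

For a locally noetherian Grothendieck category $\mathcal C$, let $\mathsf K(\mathcal C)$ be the stable $\infty$-category $\operatorname{Ind}D^b(\operatorname{noeth}\mathcal C)$. It models the homotopy category of complexes of injectives [Kr]. As explained in §6, $\mathsf K(\mathcal G)$ is the category of spectra for the Frobenius twist.

**Theorem B.** *Let $\mathcal A=\mathcal V$ and $d\ge1$.*

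1. *For every $q$, $\mathsf K(\mathcal F_{an})$ is the category of modules over a monad on $\mathsf K(\mathcal G)$ extending $T$. The functor $\mathsf K(\mathcal F_{an})\to\mathsf K(\mathcal F)$ is fully faithful and is part of a recollement.*
2. *Let $\mathcal L_d\subset\mathcal G$ and $\mathcal L'_d\subset\mathcal F$ be the localizing subcategories generated by $\mathcal P_d$ and $f\mathcal P_d$. If $d\le q$, then $f$ is an equivalence $D^+_{\mathcal L_d}(\mathcal G)\simeq D^+_{\mathcal L'_d}(\mathcal F)$ between the complexes with cohomology in these subcategories.*
3. *Let $\mathsf L_d\subset\mathsf K(\mathcal G)$ be the localizing subcategory generated by the finite-dimensional objects of $\mathcal P_d$. If $d\le q$, then $\mathsf L_d\to\mathsf K(\mathcal F)$ is fully faithful and is part of a recollement. The composite $\mathsf L_d\to D\mathcal F$ is not full, for any $d$ and $q$.*

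The next theorem shows that a different model is necessary beyond Chałupnik's range.

**Theorem C.** *If $d>q$, then $f$ is not full on $\mathcal P_d$, and the dg algebra $E_d$ is not formal.*

Finally we remove the hypotheses of Djament and Touzé. Let $K$ be a perfect field of characteristic $p$. For a $K$-space $W$ and $n\in\mathbb Z$, let $W^{(n)}$ be its base change along the $p^n$-th power map.

**Theorem D.** *Let $\mathcal A$ be $\mathbb F_p$-linear. Let $\pi,\rho$ be additive functors from $\mathcal A$ to $K$-spaces, with $\pi$ contravariant. Let $F,G$ be homogeneous strict polynomial functors over $K$ of degrees $e,d$. For each $n\in\mathbb Z$, choose a simplicial $K$-space $C_n$ with homotopy groups $\operatorname{Tor}_*^{K\otimes\mathcal A}(\pi,\rho^{(n)})$. For $i\ge e$, let $F_i^\dagger$ be the component of degree $dp^i$ of the simplicial contravariant functor*
$$V\longmapsto F\Big(\bigoplus_{-i\le n\le d}C_n\otimes_K(V^*)^{(n+i)}\Big).$$
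*Then, with hyper-Tor of strict polynomial functors over $K$ on the right,*
$$\operatorname{Tor}_j^{K[\mathcal A]}(F\circ\pi,G\circ\rho)\cong\operatorname{Tor}_j^{\mathcal P_K}(F_i^\dagger,G^{(i)})\qquad(j<2p^{i-e}).$$

Taking $i$ large computes every degree. The right side is hyper-Tor over a classical Schur algebra, with coefficients in a Dold–Puppe derived functor of $F$. It depends on $(\mathcal A,\pi,\rho)$ only through the graded vector spaces $\operatorname{Tor}_*^{K\otimes\mathcal A}(\pi,\rho^{(n)})$.

**Credit.** For strict polynomial functors on $\mathcal V$, the isomorphism of Ext groups in A(3) is a form of the small-field theorem of [DT1], and I do not claim that case as new. The reduction from $\mathcal A$ to $\mathcal V$ by adjunction and the use of simplicial resolutions follow Djament and Touzé. Lemma 4.1 is a form of Kuhn's injectivity theorem for Frobenius colimits of symmetric powers [K1, K2]. The category $\mathcal G^\tau$ is suggested by the description of $\mathcal F_{an}$ as unstable modules modulo nilpotents [HLS, K1]. The functor $z$ is analogous to Chałupnik's $z^*$ and to Hai's functor [H]. The proofs use neither the comparison theorems above nor [C1, Theorem 3.4].

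## 2. Standard facts

Let $I$ be the identity functor on $\mathcal V$. "Finite" means of finite length. We use the following results; only the first three are needed for Theorem A.

- **(F1)** A functor in $\mathcal F$ is finite if and only if it is polynomial with finite-dimensional values. The injective cogenerators $k^{\operatorname{Hom}(-,V)}$ are analytic [K1].
- **(F2)** Every simple object of $\mathcal F$ underlies a finite-dimensional strict polynomial functor [K3]. This is the functorial form of Steinberg's restriction theorem.
- **(F3)** The category $\mathcal F$ is locally noetherian [PS, SS].
- **(F4)** The graded space $A_s=\operatorname{Ext}_{\mathcal P}^*(I^{(s)},I^{(s)})$ is $k$ in degrees $0,2,\dots,2p^s-2$ and zero otherwise. Twisting gives injections $A_s\to A_{s+1}$ [FS, §4].
- **(F5)** For finite $H\in\mathcal P_D$, one has $\operatorname{Ext}_{\mathcal P}^*(\Gamma^{D(s)},H^{(s)})\cong H(A_s)$, with grading induced by that of $A_s$ ([C2]; see also [T, Theorem 4.6]).

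By (F1) and (F3), $\mathcal F_{an}$ is the category of locally finite objects of $\mathcal F$, and it is localizing. It is also closed under injective envelopes. Indeed, the envelope of an analytic functor is a direct sum of envelopes of simple functors, and each of those is a summand of some $k^{\operatorname{Hom}(-,V)}$.

We extend functors on an additive category to formal infinite direct sums by taking the colimit over finite subsums. This extension is exact in the functor, and functorial for column-finite matrices. In particular, functors on $\mathcal V$ extend to all vector spaces.

For a functor $M$ on $\mathcal A$ and $x\in\mathcal A$, put $M_x(V)=M(V\otimes x)$. The functor $M\mapsto M_x$ has left adjoint $N\mapsto N\circ\mathcal A(x,-)$. The unit comes from $V\to\mathcal A(x,V\otimes x)$. The counit comes from the evaluations $W\otimes x\to y$, for finite-dimensional $W\subset\mathcal A(x,y)$. Both functors are exact, so
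$$\operatorname{Ext}^*(N\circ\mathcal A(x,-),M)\cong\operatorname{Ext}^*(N,M_x).\tag{1}$$
This applies both to ordinary and to perfect functors.

Since $M$ is a quotient of $\bigoplus_xM_x\circ\mathcal A(x,-)$, an ordinary functor $M$ is analytic if and only if every $M_x$ is. Hence $\mathcal F_{an}(\mathcal A)$ is localizing.

## 3. Perfect functors and $\tau$-functors

Both categories are abelian, with kernels and colimits computed objectwise.

### Weights and generators

The action of the scalar $t\in k[t^{1/p^\infty}]$ decomposes a perfect functor as
$$G=\bigoplus_{d\in\mathbb N[1/p]}G_d,$$
where $t$ acts on $G_d$ by $t^d$. The $G_d$ are subfunctors because scalars are central. We call $d$ the *weight*, and write $\mathcal G_d(\mathcal A)$ for the functors of weight $d$.

Let $\operatorname{Fr}$ act on $R\otimes W$, for any $k$-space $W$, by the $q$-th power on $R$. For $n\in\mathbb Z$ put $G^{[n]}_R(\varphi)=G_R(\operatorname{Fr}^n\varphi)$. This autoequivalence multiplies weights by $q^n$, and $fG^{[n]}=fG$.

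If $(\varphi_j)$ is a basis of a finite-dimensional space $W$, the coefficients of $(\sum t_j\varphi_j)^{\otimes d}$ form a basis of $\Gamma^dW$. It follows that the rule $G_R(\varphi)=G(\varphi^{\otimes d})$ embeds $\mathcal P_d(\mathcal A)$ in $\mathcal G_d(\mathcal A)$ as a full subcategory closed under subquotients.

Whenever $dq^i$ is an integer, put
$$\Gamma^x_{d,i}=\big(\Gamma^{dq^i}\mathcal A(x,-)\big)^{[-i]}.$$
The Verschiebung $\varphi^{\otimes Dq}\mapsto(\operatorname{Fr}\varphi)^{\otimes D}$ gives epimorphisms $\Gamma^x_{d,i+1}\to\Gamma^x_{d,i}$.

**Lemma 3.1.** *Evaluation on $\mathrm{id}_x^{\otimes dq^i}$ gives*
$$\operatorname{colim}_i\operatorname{Hom}_{\mathcal G(\mathcal A)}(\Gamma^x_{d,i},G)\cong G_d(x).$$

*Proof.* This element generates $\Gamma^x_{d,i}$, so evaluation is injective.

Let $v\in G_d(x)$. Choose $i$ with $dq^i\in\mathbb N$ such that all exponents in
$$G\tbinom1t\,v\in k[t^{1/p^\infty}]\otimes G(x\oplus x)$$
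belong to $q^{-i}\mathbb N$. For $\varphi_1,\dots,\varphi_N:x\to y$ and each $j$, we have
$$G\Big(\sum_lt_l\varphi_l\Big)v=G\Big(\sum_{l\ne j}t_l\varphi_l,\ \varphi_j\Big)\,G\tbinom1{t_j}\,v.$$
The first factor does not involve $t_j$. Thus all exponents of $t_j$ on the left belong to $q^{-i}\mathbb N$.

Consequently $G^{[i]}(\sum t_l\varphi_l)v$ is an ordinary homogeneous polynomial of degree $D=dq^i$. Its coefficients define linear maps $\Gamma^D\mathcal A(x,y)\to G(y)$ that send $\varphi^{\otimes D}$ to $G_R^{[i]}(\varphi)v$ for every $R$ and $\varphi$. Naturality over $R$ can be checked on $\varphi=\sum t_l\varphi_l$ over $R[t_l^{1/p^\infty}]$, where it is the functoriality of $G$. $\square$

Thus the $\Gamma^x_{d,i}$ generate $\mathcal G(\mathcal A)$. It is a Grothendieck category, and every $fG$ is analytic.

For $\mathcal A=\mathcal V$ it is locally finite. Its finite objects are the $F^{[-i]}$ with $F$ a finite strict polynomial functor. Therefore
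$$D^b(\mathcal G_d^{fin})=\operatorname{colim}_iD^b(\mathcal P_{dq^i}^{fin}).\tag{2}$$
For locally noetherian $\mathcal C$, the functor $D^b(\operatorname{noeth}\mathcal C)\to D\mathcal C$ is fully faithful. So Ext in $\mathcal G$ between finite strict polynomial functors is the colimit of the Ext groups of their twists.

### The functor $z$

Put $Lx=\bigoplus_{n\in\mathbb Z}x$. The elements $\tau^{-n}$ form a basis of $R\{\tau^{\pm1}\}$ as a right $R$-module. For $\varphi\in R\{\tau^{\pm1}\}\otimes\mathcal A(x,y)$, define a column-finite matrix $\ell(\varphi):Lx\to Ly$ over $R\otimes\mathcal A$ by
$$\varphi\,\tau^{-n}=\sum_m\tau^{-m}\ell(\varphi)_{mn}.$$
Then $\ell$ preserves identities and composition. If $\varphi$ does not involve $\tau$, then $\ell(\varphi)=\operatorname{diag}(\operatorname{Fr}^n\varphi)$. Define
$$zG(x)=G(Lx),\qquad (zG)_R(\varphi)=G_R(\ell(\varphi)).$$
This functor is exact, and $T=uz$ has the description given in §1.

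Let $\eta:x\to Lx$ be the inclusion of the summand indexed by $0$, and let $\kappa:Lx\to x$ be the row $(\tau^{-n})_n$. Directly from the definition,
$$\kappa\,\ell(\varphi)=\varphi\,\kappa,\qquad\kappa\eta=1,\qquad\ell(\kappa)\,\eta_{Lx}=1.\tag{3}$$
Hence $G(\eta):G\to uzG$ and $H(\kappa):zuH\to H$ are morphisms satisfying the triangle identities. So $z$ is left adjoint to $u$.

The counit is surjective. Therefore $\mathcal G^\tau(\mathcal A)$ is a Grothendieck category, and each of its objects has a presentation
$$zG_1\to zG_0\to H\to0.\tag{4}$$
The projection onto the summand indexed by $0$ splits $G\to TG$, naturally in $G$.

### The functor $c$

For $\varphi\in k[\tau^{\pm1}]\otimes\mathcal A(x,y)$, let $\bar\varphi$ be its value at $\tau=1$. Define
$$cH(y)=H(y)\Big/\sum_{x,\varphi}\operatorname{im}\big(H_k(\varphi)-H_k(\bar\varphi)\big).$$
This is the largest quotient of $H_k$ that factors through $\tau=1$. The functor $c$ preserves colimits. Each $cH$ is analytic, being a quotient of $fuH$.

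Let $\sigma=\bar\kappa:Lx\to x$ be the sum map.

**Lemma 3.2.** *The map $G(\sigma):fTG\to fG$ induces an isomorphism $czG\cong fG$.*

*Proof.* Over $k$ we have $\sigma\ell(\varphi)=\bar\varphi\sigma$, so the map factors through $czG$. It has the section $G(\eta)$. For $v\in G(Lx)$, (3) gives the following in $czG(x)$:
$$v=(zG)(\kappa)\,G(\eta_{Lx})v\equiv(zG)(\sigma)\,G(\eta_{Lx})v=G(\eta)G(\sigma)v.$$
Only finitely many summands of $Lx$ are involved. Thus the section is surjective. $\square$

## 4. The right adjoint of the forgetful functor

Since $f:\mathcal G(\mathcal A)\to\mathcal F(\mathcal A)$ preserves colimits, it has a right adjoint $a$. Lemma 3.1 and (1) give
$$(R^ja\,M)_d(x)=\operatorname{colim}_i\operatorname{Ext}^j_{\mathcal F}(\Gamma^{dq^i},M_x).\tag{5}$$
The transition maps come from Verschiebung. By (F3), $a$ commutes with filtered colimits.

The duality $N^\sharp(V)=N(V^*)^*$ on finite functors takes Verschiebung to the $q$-th power map $\Phi:S^e\to S^{eq}$.

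**Lemma 4.1.** *Let $N'\subset N$ be finite functors in $\mathcal F$, and let $\alpha:N'\to S^e$. Then $\Phi^i\alpha$ extends to $N$ for some $i$.*

*Proof.* Let $\nu$ bound the polynomial degree of $N$, and take $i\ge\nu$. Choose a finite field $k'\supset k$ of order $Q=p^n$, with $n>\nu$ and $Q-1>eq^i$.

The functor $W\mapsto\operatorname{Map}(\operatorname{Hom}_k(W,k'),k')$ is injective in $\mathcal F$. So is its direct summand $J$ consisting of the functions satisfying $g(\lambda\xi)=\lambda^eg(\xi)$ for $\lambda\in k'^\times$. Define
$$\theta:k'\otimes S^{eq^i}\to J,\qquad\theta(g)(\xi)=g(\xi^{1/q^i}).$$
This map is injective because $eq^i<Q$. Extend $\theta\Phi^i\alpha$ to $\beta:N\to J$. It suffices to show that $\operatorname{im}\beta\subset\operatorname{im}\theta$. We can then compose $\theta^{-1}\beta$ with a $k$-linear retraction $k'\to k$.

Fix $v\in N(W)$ and a basis $(w_j)$ of $W$, and put $\xi_j=\xi(w_j)$. By naturality,
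$$\beta(v)(\xi)=\beta(N(\xi)v)(\mathrm{id}_{k'}).$$
So all $(\nu+1)$-fold differences of $\beta(v)$ vanish. By Newton interpolation, $\beta(v)$ is a polynomial of degree at most $\nu$ in $\mathbb F_p$-linear coordinates. Each such coordinate is a $k'$-linear combination of the $\xi_j^{p^s}$, with $s\in\mathbb Z/n$. Projecting to $J$, we see that $\beta(v)$ is a $k'$-linear combination of products
$$\prod_{t=1}^l\xi_{j_t}^{p^{s_t}},\qquad l\le\nu,\qquad\sum_tp^{s_t}\equiv e\pmod{Q-1}.$$

In the family $(s_t)$, repeatedly replace $p$ equal residues $s$ by one residue $s+1$. After at most $\nu$ such carries, each residue occurs fewer than $p$ times. Represent the remaining residues in $[0,n)$. There are fewer than $n$ of them, so the corresponding sum of powers of $p$ is less than $Q-1$. It is congruent to $e$, and hence equals $e$.

Undoing the carries gives integer representatives $s_t\ge-\nu$ with $\sum p^{s_t}=e$. The displayed product is therefore $\theta\big(\prod_tw_{j_t}^{q^ip^{s_t}}\big)$. $\square$

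**Proposition 4.2.** *If $M\in\mathcal F_{an}(\mathcal A)$, then $R^ja\,M=0$ for $j>0$. If also $M\ne0$, then $aM\ne0$.*

*Proof.* The functor $\operatorname{colim}_i\operatorname{Hom}(\Gamma^{dq^i},-)$ is exact on $\mathcal F_{an}$. Indeed, take an epimorphism $N\to N''$ of analytic functors and a map $\Gamma^e\to N''$. Its image lies in the image of a finite subfunctor of $N$. By the dual of Lemma 4.1, the map lifts after precomposition with an iterate of Verschiebung.

By §2, each $M_x$ has an injective resolution in $\mathcal F$ by analytic functors. Formula (5) now gives the vanishing.

If $M\neq0$, some $M_x$ contains a simple functor. By (F2), it is $fG$ for a strict polynomial $G$. By (1), there is a nonzero map $f(G\circ\mathcal A(x,-))\to M$. Hence $aM\ne0$. $\square$

**Proposition 4.3.** *The map $\vartheta_G:TG\to afG$ adjoint to $G(\sigma)$ is an isomorphism.*

*Proof.* Both $T$ and $af$ are exact and preserve direct sums. It therefore suffices to treat the generators $\Gamma^x_{d,i}$. Put
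$$h=\mathcal A(x,-),\qquad e=dq^i,\qquad B=(h^{[-i]})^{\otimes e}.$$
The generator is $B^{\Sigma_e}$, the kernel of a map from $B$ to a finite sum of copies of $B$. So it suffices to treat $B$.

A map $I^{\otimes e}\to S^D$ in $\mathcal F$ is determined by the image $g\in k[w_1,\dots,w_e]$ of $w_1\otimes\dots\otimes w_e$, where $(w_j)$ is the basis of $k^e$. The possible $g$ are exactly the homogeneous polynomials of degree $D$ that are, in each variable, additive as polynomials and compatible with scalars from $k$. These have as a basis the monomials $\prod w_j^{q^{m_j}}$ with $\sum q^{m_j}=D$.

Dually, $\operatorname{Hom}_{\mathcal F}(\Gamma^D,I^{\otimes e})$ has as a basis the maps given, for $w\in R\otimes V$, by
$$v_m:w^{\otimes D}\mapsto\operatorname{Fr}^{m_1}w\otimes\dots\otimes\operatorname{Fr}^{m_e}w,\qquad m\in\mathbb N^e,\quad\sum q^{m_j}=D.$$
Precomposition with Verschiebung adds $1$ to each $m_j$. Since $(fB)_y=I^{\otimes e}\otimes h(y)^{\otimes e}$, formula (5) gives
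$$(afB)_\delta(y)=\bigoplus_{m\in\mathbb Z^e,\ \sum q^{m_j}=\delta}h(y)^{\otimes e}.$$
The summand $m$ is represented at stage $l\gg0$ by $v_{m+(l,\dots,l)}$.

On the other hand,
$$TB=\bigoplus_{m\in\mathbb Z^e}h^{[m_1]}\otimes\dots\otimes h^{[m_e]},$$
and the summand $m$ has weight $\sum q^{m_j}$. Take an element $\omega$ of this summand at $y$. The map attached to it by Lemma 3.1 at stage $l$, followed by $B(\sigma)$, corresponds under (1) to $v_{m+(l,\dots,l)}\otimes\omega$. Thus $\vartheta_B$ identifies the two decompositions. $\square$

## 5. Proof of Theorem A

Since $c$ preserves colimits, it has a right adjoint $b:\mathcal F(\mathcal A)\to\mathcal G^\tau(\mathcal A)$. Lemma 3.2 gives $cz\cong f$, and hence $ub\cong a$. The functor $u$ is exact and reflects zero objects. By Proposition 4.2, analytic functors are therefore $b$-acyclic, and $b$ is exact and reflects isomorphisms on $\mathcal F_{an}(\mathcal A)$.

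Apply $u$ to the unit $H\to bcH$. The resulting map $uH\to acH$ is adjoint to
$$fuH\cong czuH\xrightarrow{c(H(\kappa))}cH.$$
This is the quotient map, since $\kappa\eta=1$. For $H=zG$, it is $G(\sigma)$. By Proposition 4.3, the unit is thus invertible on every $zG$.

The functor $bc$ is right exact, so (4) shows that the unit is always invertible. For analytic $M$, the triangle identity shows that $b$ sends the counit $cbM\to M$ to an isomorphism. The counit is therefore invertible. This proves the equivalence, and shows that $c$ is exact.

The quotient maps induce $c(H\otimes H')\to cH\otimes cH'$, compatibly with units, associativity and symmetry. This map is invertible for $H=zG$ and $H'=zG'$, because $zG\otimes zG'=z(G\otimes G')$. By (4) and right exactness, it is always invertible. This proves part 1.

On bounded-below derived categories, $c$ is left adjoint to $Rb$. If $M$ has analytic cohomology, acyclicity and the hypercohomology spectral sequence give $H^j(Rb\,M)=b(H^jM)$. Hence the derived unit is always invertible, and the derived counit is invertible on complexes with analytic cohomology. This proves part 2.

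The exact functors $z$ and $u$ remain adjoint on derived categories. Therefore
$$\operatorname{Hom}(fX,fY)\cong\operatorname{Hom}(zX,zY)\cong\operatorname{Hom}(X,TY).$$
Explicitly, $\xi:X\to TY$ corresponds to $Y(\sigma)\circ f\xi$. Under this isomorphism, the map induced by $f$ is composition with the split inclusion $Y\to TY$. This proves part 3. $\square$

**Remark.** The whole of $\mathcal F$, and hence $D\mathcal F$, can be recovered from $\mathcal G^\tau$. The injectives with finite socle in $\mathcal G^\tau\simeq\mathcal F_{an}$ are the summands of finite sums of the functors $J_V=k^{\operatorname{Hom}(-,V)}$. Since $\operatorname{Hom}(J_V,J_W)=k[\operatorname{Hom}(W,V)]$, the category $\mathcal F$ is the category of contravariant linear functors on these injectives.

## 6. Spectra: proof of Theorem B

By (2), $\mathsf K(\mathcal G_d)$ is the colimit of the presentable $\infty$-categories $D\mathcal P_{dq^i}$ along Frobenius twist. Equivalently, it is their limit along the right adjoints of the twist. The objects of this limit are the $\mathbf K$-spectra of [C1, §4]. The compact objects of $\mathsf L_d$ form the thick subcategory considered in [C1, Theorem 5.2]. The proof below uses only the definition of $\mathsf K$.

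**Part 1.** The functor $f:\mathsf K(\mathcal G)\to\mathsf K(\mathcal F_{an})$ preserves compact objects, so its right adjoint preserves colimits. By (F2), the image of $f$ contains all simple functors. These generate $\mathsf K(\mathcal F_{an})$, so the right adjoint is conservative. A conservative, colimit-preserving right adjoint between presentable $\infty$-categories is monadic [L, Theorem 4.7.3.5]. By A(3), the monad sends a compact object $Y$ to the ind-object represented by $TY$.

The functor $D^b(\mathcal F^{fin})\to D^b(\operatorname{noeth}\mathcal F)$ is fully faithful by Theorem A, so its Ind-extension is fully faithful. Its right adjoint preserves colimits, and hence has a further right adjoint. These three functors and the kernel of the middle one form a recollement.

**Part 2.** For $Y\in\mathcal P_e(\mathcal A)$, decomposing $Y(Lx)$ by multidegree gives
$$TY=\bigoplus_\alpha Y_\alpha,\qquad\sum_n\alpha_n=e,\qquad\operatorname{weight}(Y_\alpha)=\sum_n\alpha_nq^n.\tag{6}$$
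Here $\alpha$ runs over finitely supported families of nonnegative integers indexed by $\mathbb Z$.

Suppose $\sum\alpha_n=\sum\alpha_nq^n=d\le q$. If $\alpha_n>0$ for some $n>0$, then $d=q$, $\alpha_1=1$, and all other entries vanish. This contradicts $\sum\alpha_n=q$. So only indices $n\le0$ occur, and equality of the two sums forces $\alpha_0=d$. Thus $(TY)_d=Y$ for $Y\in\mathcal P_d$.

Let $a_d=(a-)_d$, the right adjoint of $f|_{\mathcal G_d}$. By Proposition 4.3, the unit of this adjunction is invertible on $\mathcal P_d$. Hence the counit is invertible on $f\mathcal P_d$.

Both classes are closed under subquotients. For $f\mathcal P_d$, note that no nonzero form of degree $d\le q$ vanishes at every $k$-point. So the elements $\varphi^{\otimes d}$ span $\Gamma^d\operatorname{Hom}(V,W)$, and every ordinary subfunctor is strict.

Thus $\mathcal L_d$ and $\mathcal L'_d$ consist of the locally finite objects whose composition factors lie in the respective classes. On them, $f$ and $a_d$ are exact and preserve filtered colimits. They are therefore inverse equivalences. The hypercohomology argument of §5 gives the derived statement.

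**Part 3.** For $d\le q$, part 2 shows that $\mathsf L_d\to\mathsf K(\mathcal F)$ is the Ind-extension of a fully faithful functor on compact objects. Full faithfulness and the recollement follow as in part 1.

For any $d\ge1$, put $X=I^{\otimes d}$ and $Y=\bigoplus_{n\ge0}X[2n]\in\mathsf L_d$. By compactness and (2), the set
$$\operatorname{Hom}_{\mathsf L_d}(X,Y)=\bigoplus_n\operatorname{Ext}^{2n}_{\mathcal G}(X,X)$$
is countable. Products in $\mathcal F$ are exact, so in $D\mathcal F$ the sum $\bigoplus_n fX[2n]$ is also the product. Hence
$$\operatorname{Hom}_{D\mathcal F}(fX,fY)=\prod_n\operatorname{Ext}^{2n}_{\mathcal F}(fX,fX).$$
Every factor is nonzero. For $d=1$ this follows from (F4) and A(3). For general $d$, evaluate on $V_1\oplus\dots\oplus V_d$ and use the Künneth formula. The product is uncountable, so the functor is not full. $\square$

The last argument also applies to Chałupnik's coproduct-preserving functor $\mathbf f^{af_\infty}$. Thus his finiteness restriction cannot simply be dropped while keeping $D\mathcal F$ as the target.

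## 7. Non-formality: proof of Theorem C

Let $m=d-q\ge1$. In $\mathcal P_d$, consider
$$P=I^{\otimes m}\otimes\Gamma^q,\qquad X=I^{\otimes m}\otimes I^{[1]},$$
and the map $\beta:P\to X$ induced by Verschiebung. The object $P$ is projective. We have $fX=I^{\otimes(m+1)}$, so $\operatorname{End}_{\mathcal F}(fX)=k\Sigma_{m+1}$.

The transposition $s=(m,m+1)$ changes the torus weight $(1,\dots,1,q)$ of $X(k^{m+1})$. It is therefore not a strict endomorphism, and $f$ is not full.

Now suppose that $E_d$ is formal.

**Step 1: formality gives a second grading.** Let $\Pi=\Gamma^d\operatorname{Hom}(k^d,-)$ and $S=\operatorname{End}_{\mathcal P}(\Pi)$. Then $\mathcal P_d$ is the category of right modules over the Schur algebra $S$, which has finite global dimension.

Choose an injective resolution $J$ of $f\Pi$ among functors from $\mathcal V$ to left $S$-modules. Its terms are injective in $\mathcal F$, because the left adjoint $S\otimes-$ of the forgetful functor is exact. We obtain a dg algebra map $S\to E=\operatorname{End}^\bullet_{\mathcal F}(J)$, where $E$ represents $E_d$.

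Let $U,U'\in\mathcal P_d$ be finite, with bounded resolutions $C,C'$ by finitely generated projective $S$-modules. Then $C\otimes_SJ$ is an injective resolution of $fU$, and
$$\operatorname{Ext}^*_{\mathcal F}(fU,fU')=\operatorname{Hom}^*_{D(E)}(C\otimes_SE,C'\otimes_SE).$$

Take a cofibrant dg algebra resolution $\widetilde S\to S$ concentrated in degrees $\le0$. Factor $\widetilde S\to E$ as a cofibration $\widetilde S\to\widetilde E$ followed by a quasi-isomorphism. Since $\widetilde E$ is cofibrant, formality gives a quasi-isomorphism $\widetilde E\to H=H^*(E)$.

The algebra $H$ has zero differential and lies in degrees $\ge0$. So the composite $\widetilde S\to H$ factors through a map $S\to H^0$. Extension of scalars now gives an equivalence $D(E)\simeq D(H)$ compatible with the functors from $D(S)$. Consequently
$$\operatorname{Ext}^n_{\mathcal F}(fU,fU')\cong\bigoplus_{w\ge0}\mathrm H^{\,n-w}\operatorname{Hom}_S^\bullet(C,C'\otimes_SH^w).$$
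Call $w$ the *level*. This decomposition has the following properties.

- (a) Levels are nonnegative and add under composition.
- (b) Classes coming from $\operatorname{Ext}^*_{\mathcal P_d}$ have level $0$.
- (c) If $U$ is projective, classes of degree $n$ and level $w<n$ vanish.
- (d) If $U$ and $U'$ are projective, classes of degree $n$ have level $n$.

For (c), take $C$ in degree $0$; the Hom complex then lies in degrees $\le0$. For (d), take $C'$ in degree $0$ as well.

**Step 2: independent classes.** By (F4) and A(3), some class in $\operatorname{Ext}^2_{\mathcal P}(I^{[1]},I^{[1]})$ has nonzero image $\varepsilon\in\operatorname{Ext}^2_{\mathcal F}(I,I)$. Let $\varepsilon_j\in\operatorname{Ext}^2_{\mathcal F}(fX,fX)$ be $\varepsilon$ on the $j$-th tensor factor. Then $g\varepsilon_jg^{-1}=\varepsilon_{g(j)}$ for $g\in\Sigma_{m+1}$.

The classes
$$g\,\varepsilon_j\,\beta\qquad(g\in\Sigma_{m+1},\ 1\le j\le m)\tag{7}$$
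are linearly independent. To see this, evaluate on $V_1\oplus\dots\oplus V_{m+1}$, and restrict the source to its summand $V_1\otimes\dots\otimes V_m\otimes\Gamma^qV_{m+1}$. Different $g$ land in different summands of the target. For fixed $g$, we get the external product of $\varepsilon$ in position $j$, Verschiebung in the last position, and identities elsewhere. These products are independent by the Künneth formula.

Put $y=\varepsilon_{m+1}$. It comes from $\mathcal P_d$, so it has level $0$. Also $y\beta=0$, since $P$ is projective. For $g\in\Sigma_{m+1}$,
$$y\,g\,\beta=g\,\varepsilon_{g^{-1}(m+1)}\,\beta.\tag{8}$$
This is zero for $g\in\Sigma_m$, and is one of the classes (7) otherwise.

**Step 3: the contradiction.** Decompose $s=\sum_ws_w$ by level, with $s_w\in k\Sigma_{m+1}$. By (c),
$$y s_0\beta=y s_1\beta=0.$$
The first vanishing, together with (7) and (8), forces $s_0\in k\Sigma_m$. In particular, $s_0$ commutes with $y$.

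We have $\varepsilon_m\beta=\beta\varepsilon'_m$, where $\varepsilon'_m$ is $\varepsilon$ on the $m$-th factor of $fP$. By (d), this class has level $2$. Taking the component of level $2$ in the identity $\varepsilon_m\beta=sys\beta$ gives
$$\varepsilon_m\beta=s_0\,y\,s_2\,\beta=y\,(s_0s_2)\,\beta.$$
By (8), the right side is a combination of classes (7) with $g\notin\Sigma_m$. The left side is the class with $g=1$ and $j=m$. This contradicts linear independence. $\square$

## 8. Proof of Theorem D

Let $K\supset k$ be a field. The $K$-valued versions of our categories are their categories of $K$-module objects, and all our adjunctions pass to these. Forgetting the $K$-action is exact and conservative. It preserves injectives, since its left adjoint $K\otimes-$ is exact. Right derived functors can therefore be computed on underlying objects. In particular, Propositions 4.2 and 4.3 and the isomorphism A(3) hold for $K$-valued functors.

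We first express A(3) in terms of strict polynomial functors.

**Proposition 8.1.** *Let $X\in\mathcal P_d(\mathcal A)$ and $Y\in\mathcal P_e(\mathcal A)$ be $K$-valued. For $i\ge e$, the functor $(TY)_d^{[i]}$ is strict polynomial. Forgetting and composing with $Y(\sigma)$ gives an isomorphism*
$$\operatorname{Ext}^j_{\mathcal P_{dq^i}(\mathcal A)}\big(X^{[i]},(TY)_d^{[i]}\big)\cong\operatorname{Ext}^j_{\mathcal F(\mathcal A)}(fX,fY)\qquad(j<2q^{i-e}).$$

*Proof.* Consider $\alpha$ in (6) with $\sum\alpha_nq^n=d$. At most $e$ carries turn this sum into the base-$q$ expansion of the integer $d$. So $\alpha_n=0$ for $n<-e$. Clearly also $\alpha_n=0$ for $n>d$. Hence $H=(TY)_d^{[e]}$ is a homogeneous component of
$$x\mapsto Y\Big(\bigoplus_{n=0}^{d+e}x^{[n]}\Big),$$
and is strict polynomial.

Put $D=dq^i$ and $l=i-e$. Let $r$ be the right adjoint of the exact full embedding $\mathcal P_D(\mathcal A)\subset\mathcal G(\mathcal A)$. By Yoneda's lemma and (1),
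$$R^jr(H^{[l]})(x)=\operatorname{Ext}^j_{\mathcal G}(\Gamma^D,H_x^{[l]}).$$
We claim that this vanishes for $0<j<2q^l$. We may forget the $K$-action. Since $\mathcal G$ is locally noetherian, this Ext group commutes with filtered colimits in $H_x$, so we may assume $H_x$ finite. By (2) and (F5), the group is then a colimit of the degree-$j$ parts of the spaces $H_x^{[l]}(A_s)$. These spaces are concentrated in degrees divisible by $2q^l$, which proves the claim.

The adjunction spectral sequence now identifies the left side of the proposition, for $j<2q^l$, with
$$\operatorname{Ext}^j_{\mathcal G(\mathcal A)}\big(X^{[i]},(TY)_d^{[i]}\big)=\operatorname{Ext}^j_{\mathcal G(\mathcal A)}(X,TY).$$
Apply A(3). $\square$

*Proof of Theorem D.* Take $k=\mathbb F_p$, and put
$$\mathcal B=K\otimes\mathcal A,\qquad D=dp^i,\qquad X=G\circ\rho,\qquad Y=F\circ\pi.$$
From now on, tensor products, divided powers and duals of $K$-spaces are over $K$. The $K$-valued strict polynomial functors of degree $D$ on $\mathcal A$ are the modules over $\Gamma^D\mathcal B$.

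An additive functor such as $\rho^{(-i)}$ is regarded as strict polynomial of degree $1$. With this convention, $\rho^{[i]}=I^{(i)}\circ\rho^{(-i)}$, since both sides send $\sum t_j\varphi_j$ to $\sum t_j^{p^i}\rho(\varphi_j)$. Therefore $X^{[i]}=G^{(i)}\circ\rho^{(-i)}$.

Let $Y'$ be the component of degree $D$ of
$$F\Big(\bigoplus_{-i\le n\le d}I^{(n+i)}\circ\pi^{(-n-i)}\Big).$$
Its objectwise dual is $(T(Y^*))_d^{[i]}$. The sum map induces $fY\to fY'$, and hence a map
$$\operatorname{Tor}_j^{K[\mathcal A]}(Y,X)\to\operatorname{Tor}_j^{\Gamma^D\mathcal B}(Y',X^{[i]}).\tag{9}$$
The dual of (9) is the map of Proposition 8.1 for $X$ and $Y^*$. So (9) is an isomorphism for $j<2p^{i-e}$.

It remains to compute its target. Choose a simplicial resolution $\lambda_\bullet\to\rho^{(-i)}$ by direct sums of functors $\mathcal B(x,-)$. Choose a resolution $Q_\bullet\to G^{(i)}$ in $\mathcal P_K$ by direct sums of functors $\Gamma^D(V^*\otimes-)$.

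Objectwise, $\lambda_\bullet\to\rho^{(-i)}$ is a simplicial homotopy equivalence of vector spaces, and every functor preserves such equivalences. So the total complex of $Q_\bullet(\lambda_\bullet)$ resolves $X^{[i]}$. This resolution is flat, because each $\Gamma^D(V^*\otimes\lambda_t)$ is a filtered colimit of representable $\Gamma^D\mathcal B$-modules. The target of (9) is thus the homology of
$$Y'\otimes_{\Gamma^D\mathcal B}Q_\bullet(\lambda_\bullet)=N_\bullet\otimes_{\mathcal P_K}Q_\bullet,\qquad N_\bullet(V)=Y'\otimes_{\Gamma^D\mathcal B}\Gamma^D(V^*\otimes\lambda_\bullet).$$

Yoneda's lemma gives $Y'\otimes_{\Gamma^D\mathcal B}\Gamma^D\mathcal B(x,-)=Y'(x)$, naturally on $\Gamma^D\mathcal B$. Passing to filtered colimits, we find that $N_\bullet(V)$ is the component of degree $D$ of
$$F\Big(\bigoplus_n\big(V^*\otimes(\pi^{(-n-i)}\otimes_{\mathcal B}\lambda_\bullet)\big)^{(n+i)}\Big)=F\Big(\bigoplus_n(V^*)^{(n+i)}\otimes\big(\pi\otimes_{\mathcal B}\lambda_\bullet^{(n+i)}\big)\Big).$$

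Now $\lambda_\bullet^{(n+i)}$ is a simplicial projective resolution of $\rho^{(n)}$. So $\pi\otimes_{\mathcal B}\lambda_\bullet^{(n+i)}$ has the same homotopy groups as $C_n$. Since $K$ is a field, the two are simplicially homotopy equivalent. Hence $N_\bullet$ and $F_i^\dagger$ are simplicially homotopy equivalent as strict polynomial functors. The target of (9) is therefore $\operatorname{Tor}_j^{\mathcal P_K}(F_i^\dagger,G^{(i)})$. $\square$
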